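\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Supercurvature Modes in the Flat Slicing, for Any Mass and Inside a Bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The open slicing of de Sitter space supports discrete supercurvature modes,
whose eigenvalues shift when a bubble wall is present. Cohn and Kaiser
expanded these modes in the flat-slicing basis for a massless field in four
dimensions with no wall. We obtain the expansion for any mass, dimension and
eigenvalue, as a finite convolution of two Bessel functions. At the vacuum
eigenvalues it reduces to one Bessel function and its derivatives, and has
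unit norm. At every other supercurvature eigenvalue $\Lambda$ the
coefficients behave as $k^{\Lambda-1/2}$ at large wavenumber, and no
square-integrable expansion exists, even if negative frequencies are allowed.
\end{abstract}
\maketitle

\section{Introduction}

In open inflation our universe lies inside a bubble nucleated in de Sitter
space \cite{cdl,bgt}, and its surfaces of homogeneity are hyperboloids. A
scalar field on this background has a continuum of subcurvature modes with
wavenumber $p>0$. A light field also has discrete supercurvature modes, with
$p^2=-\Lambda^2<0$. These are not square integrable on the hyperboloids, but
have finite norm on a Cauchy surface \cite{lw,sty}. In empty de Sitter space
$\Lambda$ is fixed by the mass. A wall generally changes it, and the shifted
modes are the ones that enter predictions for the microwave background
\cite{yst,st}.

Inflationary fluctuations are usually described in the flat slicing, where
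the spectrum is purely continuous. Cohn and Kaiser \cite{ck} asked how a
supercurvature mode is distributed over this continuum. For a massless field
in four dimensions, with no wall and with multipole $\ell\geq1$, they found
the overlap
\begin{equation}
\alpha(k)=-i\sqrt{2\ell(\ell+1)}\;k^{-1/2}j_\ell(k).
\label{ck}
\end{equation}
They inferred this form from the lowest multipoles and confirmed it by
resummation. Massive fields, the $\ell=0$ mode and the shifted modes of a
bubble lay outside their calculation.

The closest later work is in representation theory. The vacuum supercurvature
modes are the discrete components that appear when a representation of the de
Sitter group is restricted to the symmetry group of the hyperboloids
\cite{sv}. Kobayashi and Speh \cite{ks} constructed the associated covariant
kernels in position space for all eigenvalues. M\"ollers and Oshima \cite{mo}
obtained the complete vacuum decomposition in Fourier space. Their flat chart
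is one in which the open universe ends on a half-space of the future boundary.
The chart of Eq.~(\ref{ck}) is centered on an observer in the open universe,
which then ends on a ball, and the inversion relating the two charts acts
nonlocally on wavenumbers. In the physics literature, open modes have been
shown to tend to flat modes under an infinite boost \cite{dkmps}, and
static-chart modes have been expanded in flat modes \cite{hy}. We know of no
earlier extension of Eq.~(\ref{ck}) to arbitrary mass and eigenvalue.

We give that extension here, in every dimension. The result,
Eqs.~(\ref{main}) and (\ref{closed}), contains all the vacuum supercurvature
modes and the subcurvature continuum. It also contains the modes inside any
bubble with a de Sitter interior, whatever its wall and exterior. For these we
find that the normalizability of Eq.~(\ref{ck}) is exceptional: a
supercurvature mode has a square-integrable flat expansion in the open
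universe if and only if its eigenvalue is a vacuum eigenvalue. The derivation
uses the known fact that flat modes become plane waves on the past horizon
\cite{dmp,hn}. We combine it with continuation in conformal time and in
angular momentum, which makes the overlap integrals converge absolutely.
The field is a free scalar throughout, and metric perturbations are neglected.

Section II sets up the two families of modes. Section III derives their
overlap and evaluates it in the vacuum. Section IV treats the interior of a
bubble, and Section V concludes. Three appendices contain the normalization,
the estimates on the overlap, and the transform of the late-time profile.

\section{De Sitter Spacetime and the Two Sets of Modes}

We take de Sitter space to be the hyperboloid
$-(z^0)^2+|\vec z\,|^2+(z^{d+1})^2=1$, with $d\geq2$ spatial dimensions. In
terms of $\tau=-\eta>0$, where $\eta$ is conformal time, the flat chart has
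metric $ds^2=\tau^{-2}(-d\tau^2+dr^2+r^2d\Omega^2)$. We shall use the variables
\begin{equation}
z\equiv z^{d+1}=\frac{1+\tau^2-r^2}{2\tau},\qquad
g\equiv\frac{z^0}{|\vec z\,|}=\frac{1+r^2-\tau^2}{2r}.
\label{zg}
\end{equation}
The open universe, region $R$, is $\tau+r<1$. There $z=\cosh t_r$ and
$g=\coth r_r$, with
$ds^2=-dt_r^2+\sinh^2t_r\,(dr_r^2+\sinh^2r_r\,d\Omega^2)$. In the adjacent
region $C$ one has $z=\tanh u$ and $g=\tanh r_c$, and the surfaces of constant
$r_c$ serve as Cauchy surfaces.

Write a mode of mass $M$ as $(\tau/r)^{(d-1)/2}\psi(\tau,r)Y_{\ell m}(\Omega)$,
with real orthonormal harmonics $Y_{\ell m}$. The Klein-Gordon equation becomes
\begin{equation}
\left[\partial_\tau^2-\frac{\sigma(\sigma+1)}{\tau^2}\right]\psi
=\left[\partial_r^2-\frac{L(L+1)}{r^2}\right]\psi ,
\label{wave}
\end{equation}
where
\begin{equation}
\nu=\sqrt{\frac{d^2}{4}-M^2},\qquad \sigma=\nu-\frac12,\qquad
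L=\ell+\frac{d-3}{2}.
\end{equation}
Here $\nu$ is nonnegative or imaginary, and $\sigma$ is the $\nu'$ of
Refs.~\cite{sty,ck}. Our only restriction on the mass is
\begin{equation}
s\equiv\re\sigma<L+1,\qquad\text{that is,}\qquad M^2>-\ell(\ell+d).
\label{cond}
\end{equation}
For $M^2\geq0$ this excludes just the case $M=\ell=0$.

Define the Riccati-Bessel functions
\begin{equation}
\cJ_L(x)=\sqrt{\frac{\pi x}{2}}\,J_{L+1/2}(x),\qquad
\cH^\pm(x)=\sqrt{\frac{\pi x}{2}}\,e^{\pm i\pi(\sigma+1)/2}H^{(1,2)}_\nu(x).
\end{equation}
At large $x$ they approach $\cos(x-\gamma)$ and $e^{\pm ix}$ respectively,
where $\gamma\equiv\pi(L+1)/2$. The Bunch-Davies modes of the flat slicing,
normalized to $\delta(k-k')$, are
\begin{equation}
\psi_k(\tau,r)=\frac{1}{\sqrt{\pi k}}\,\cH^+(k\tau)\,\cJ_L(kr).
\label{flat}
\end{equation}
For $d=3$ they agree with those of Ref.~\cite{ck}, including the phase. We
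write the Hankel transform and its inverse as
\begin{equation}
\tilde f(k)=\int_0^\infty dr\,f(r)\cJ_L(kr),\qquad
f(r)=\frac2\pi\int_0^\infty dk\,\tilde f(k)\cJ_L(kr).
\label{hankel}
\end{equation}

To find the open modes, put $z=\coth\zeta$ in $R$, so that
$\tau\pm r=\tanh[(\zeta\pm r_r)/2]$. Equation (\ref{wave}) turns into
\[
\left[\partial_\zeta^2-\frac{\sigma(\sigma+1)}{\sinh^2\zeta}\right]\psi
=\left[\partial_{r_r}^2-\frac{L(L+1)}{\sinh^2r_r}\right]\psi .
\]
With separation constant $\Lambda^2$, the solutions regular at $r=0$ are
\begin{equation}
\psi=\chi(z)\,\bQ^\Lambda_L(g),\qquad
\left[(1-z^2)\chi'\right]'
+\left[\sigma(\sigma+1)-\frac{\Lambda^2}{1-z^2}\right]\chi=0 .
\label{open}
\end{equation}
This holds for any complex $L$, and the equation for $\chi$ does not involve
$L$. We have used Olver's normalization of the Legendre function of the second
kind,
\begin{equation}
\bQ^\Lambda_L(g)=
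\frac{\sqrt\pi\,(1-g^{-2})^{\Lambda/2}}{\Gamma(L+\frac32)\,(2g)^{L+1}}\;
{}_2F_1\!\left(\frac{L+\Lambda+1}{2},\frac{L+\Lambda+2}{2};
L+\frac32;\frac1{g^2}\right).
\label{Q}
\end{equation}
It is holomorphic in $g$ off $(-\infty,1]$, entire in $L$ and $\Lambda$, and
even in $\Lambda$. Whipple's formula,
$\bQ_L^\Lambda(\coth r_r)=\sqrt{(\pi/2)\sinh r_r}\,
P^{-L-1/2}_{\Lambda-1/2}(\cosh r_r)$, relates it to the usual hyperbolic
harmonic. We denote by $\sP^{-\Lambda}_\sigma$ the Ferrers function on $(-1,1)$
and by $P^{-\Lambda}_\sigma$ the Legendre function cut along $(-\infty,1]$.
Standard properties of these functions are taken from Chapter 14 of
Ref.~\cite{dlmf}.

Given $\chi$ on $z>1$, we continue it into the lower half-plane and then
through $(-1,1)$ into the upper half-plane. It becomes a holomorphic function
on the plane $D$ cut along $(-\infty,-1]$ and $[1,\infty)$. Its exponents at
infinity are $\sigma$ and $-\sigma-1$, so
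\begin{equation}
|\chi(z)|\leq {\rm const}\cdot|z|^{s}\ln|z|,\qquad |z|\geq\tfrac32 .
\label{chibound}
\end{equation}
With this choice $\psi$ is holomorphic in $\im\tau>0$ for every $r>0$. Indeed,
if $z$ is real with $|z|\geq1$, then $\tau=z\pm\sqrt{z^2-1+r^2}$ is real. If
$g\leq1$, then $\tau^2=1+r^2-2rg\geq0$, and $\tau$ is again real. Neither cut
is therefore met. The mode at real times is the boundary value at $\tau+i0$.
In $R$ this means $z-i0$ and $g-i0$, which is the usual positive-frequency
prescription for passing between $R$ and $C$ \cite{sty,ck}.

In region $C$ the equation for $\chi$ is the Schr\"odinger equation with
potential $-\sigma(\sigma+1)/\cosh^2u$ and energy $-\Lambda^2$. For real
$\Lambda^2$ the Klein-Gordon norm is (Appendix A)
\begin{equation}
(\psi,\psi)=\frac{\pi}{\Gamma(L+1+\Lambda)\Gamma(L+1-\Lambda)}
\int_{-\infty}^\infty du\,|\chi|^2 .
\label{norm}
\end{equation}
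The bound states are the vacuum supercurvature modes. They have
$\Lambda=\sigma-n>0$ with $n=0,1,\dots$, and their normalized profiles are
\begin{equation}
\chi_n=e^{-i\pi\Lambda/2}
\left[\frac{\Lambda\,\Gamma(n+2\Lambda+1)\Gamma(L+1+\Lambda)\Gamma(L+1-\Lambda)}
{\pi\,n!}\right]^{1/2}\sP^{-\Lambda}_\sigma(z).
\label{chin}
\end{equation}
The phase makes the mode real in $R$. The subcurvature modes are the
scattering states incident from the two sides. Normalized to $\delta(p-p')$,
they are
\begin{equation}
\chi_p^\pm=
\frac{\Gamma(L+1-\Lambda)\Gamma(\Lambda-\sigma)\Gamma(\Lambda+\sigma+1)}
{\sqrt2\,\pi\,\Gamma(\Lambda)}\,\sP^{-\Lambda}_\sigma(\pm z),
\qquad \Lambda=-ip,\quad p>0 .
\label{chip}
\end{equation}

\section{Overlap of Open with Flat Modes for Any Mass and Eigenvalue}

We now expand the mode (\ref{open}) in the modes (\ref{flat}), for arbitrary
complex $\Lambda$ and an arbitrary solution $\chi$. At fixed $\tau$ and large
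$r$ one has $|z|\sim r^2$ and $|g|\sim r$, so $\psi=O(r^{2s-L-1}\ln r)$. For
low multipoles this need not decay, which accounts for the oscillating
boundary term met in Ref.~\cite{ck} at $\ell=1$. We therefore begin with real
$L>2|s|+2$ and continue to the physical value afterwards.

Let $\im\tau>0$. Then $\psi$ and its first two derivatives are integrable at
large $r$, and near $r=0$ the mode is $r^{L+1}$ times a smooth function of
$r^2$. We may take the Hankel transform of Eq.~(\ref{wave}) and integrate by
parts with no boundary terms. This gives
$[\partial_\tau^2+k^2-\sigma(\sigma+1)/\tau^2]\tilde\psi=0$, and hence
\begin{equation}
\tilde\psi(\tau,k)=c_+(k)\,\cH^+(k\tau)+c_-(k)\,\cH^-(k\tau).
\label{cpm}
\end{equation}

The coefficients $c_\pm$ can be read off at the past horizon. Set $\tau=T+4i$
with $T>0$, and replace $r$ by $w=\tau-r$, which lies on the line $\im w=4$.
Equation (\ref{zg}) becomes
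\begin{equation}
z=w-\frac{w^2-1}{2\tau},\qquad g=-w-\frac{w^2-1}{2r}.
\label{zgw}
\end{equation}
As $T\to\infty$ at fixed $w$, we have $z\to w$ and $g\to-w=e^{-i\pi}w$. By
Eq.~(\ref{Q}),
\begin{equation}
\psi\to e^{2i\gamma}F(w),\qquad F(w)\equiv\chi(w)\,\bQ^\Lambda_L(w).
\end{equation}
This limit may be taken under the Hankel integral. To see this, note that
$|w|\geq4$ and $|\tau+r|\geq\max(|\tau|,r)\geq4$, so that
$|\tau^2-r^2|\geq16$. Equation (\ref{zg}) then gives
$|z|,|g|\geq\frac{15}{32}|w|>\frac32$, while Eq.~(\ref{zgw}) gives
$|z|\leq|w|^2$. By Eqs.~(\ref{Q}) and (\ref{chibound}),
$|\psi|\leq{\rm const}\cdot|w|^{2|s|-L}$ uniformly in $T$, and this bound is
integrable. The kernel $\cJ_L(kr)$ is bounded, and at fixed $w$ it equals
$\cos(k\tau-kw-\gamma)+o(1)$. Dominated convergence yields
\begin{equation}
\tilde\psi=\frac{e^{i\gamma}}{2}\,e^{ik\tau}\!\int dw\,e^{-ikw}F(w)
+\frac{e^{3i\gamma}}{2}\,e^{-ik\tau}\!\int dw\,e^{ikw}F(w)+o(1),
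\end{equation}
where both integrals run from left to right along $\im w=4$. Since $F$ is
holomorphic and decays in the upper half-plane, the second integral vanishes.
Comparison with Eq.~(\ref{cpm}) gives
\begin{equation}
c_-=0,\qquad c_+=\frac{e^{i\gamma}}{2}\int dw\,e^{-ikw}F(w).
\label{cplus}
\end{equation}

The only finite singular points of $F$ are $w=\pm1$. We continue $F$ from the
upper half-plane to the plane cut vertically downward from these two points,
and bend the ends of the contour down. The new contour $\cC$ rises from
$-i\infty$ to the left of both cuts, passes above them, and returns to
$-i\infty$ on their right. Inverting the Hankel transform, we obtain
\begin{equation}
\boxed{\;\chi(z)\,\bQ^\Lambda_L(g)=\int_0^\infty dk\,\alpha(k)\,\psi_k(\tau,r),
\qquad
\alpha(k)=e^{i\gamma}\sqrt{\frac k\pi}\int_{\cC}dw\,e^{-ikw}\,
\chi(w)\,\bQ^\Lambda_L(w).\;}
\label{main}
\end{equation}

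It remains to lower $L$, keeping $\chi$ fixed. The integral over $\cC$
converges exponentially and is entire in $L$. Appendix B shows that
$\alpha\psi_k=O(k^{1+2(\re L-s)}\ln^2k)$ at small $k$, and that $\alpha$ grows
more slowly than any exponential at large $k$. Both bounds are locally uniform
in $L$. For $\im\tau>0$ the factor $\cH^+(k\tau)$ decays exponentially, so the
$k$ integral converges absolutely and is holomorphic in the half-plane
$\re L>s-1$. The left side of the expansion is also holomorphic there.
Equation (\ref{main}) therefore holds whenever Eq.~(\ref{cond}) does, with real
times reached as $\tau+i0$.

The expansion is unique among positive-frequency expansions with coefficients
of polynomial growth, even if it is required to hold only in $R$. The
difference of two such expansions is holomorphic in $\tau$ and, for each $r<1$,
has vanishing boundary values on an interval. It thus vanishes for all
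$\im\tau>0$ and $r<1$, and then for all $r$ by analyticity in $r$. Since the
Hankel transform is injective, the coefficients agree.

The contour integral can be reduced to Bessel functions. For $\im w>0$, the
Lipschitz-Hankel integrals (Ref.~\cite{watson}, Sec.~13.21) read, after a
rotation of the integration variable,
\begin{align}
\int_0^\infty dq\,e^{iwq}q^{a-1}\cJ_L(q)
&=e^{i\pi(L+1)/2}\,\Gamma(L+1+a)\,(1-w^2)^{-a/2}\,\bQ^a_L(w),
\label{lapJ}\\
\int_0^\infty dq\,e^{iwq}q^{\Lambda-1}\cH^\pm(q)
&=e^{\pm i\pi\Lambda/2}\,\Gamma(\Lambda-\sigma)\Gamma(\Lambda+\sigma+1)\,
(1-w^2)^{-\Lambda/2}\,\sP^{-\Lambda}_\sigma(\pm w).
\label{lapH}
\end{align}
They require $\re(L+1+a)>0$ and $\re\Lambda>s$ respectively, and the powers of
$1-w^2$ are principal. Set $a=-\Lambda$ and multiply the two equations. The
powers of $1-w^2$ cancel, and the left side is the Laplace transform of the
convolution $I[\cH^\pm]$, where
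\begin{equation}
I[f](k)\equiv\int_0^kdq\;q^{\Lambda-1}f(q)\,(k-q)^{-\Lambda-1}\cJ_L(k-q).
\label{conv}
\end{equation}
The integral over $\cC$ is $2\pi$ times the inverse Laplace transform. The
overlap for $\chi=\sP^{-\Lambda}_\sigma(\pm z)$ is consequently
\begin{equation}
\boxed{\;\alpha_\pm(k)=\frac{2\sqrt{\pi k}\;e^{\mp i\pi\Lambda/2}}
{\Gamma(\Lambda-\sigma)\,\Gamma(\Lambda+\sigma+1)\,\Gamma(L+1-\Lambda)}\;
I[\cH^\pm](k).\;}
\label{closed}
\end{equation}
Equations (\ref{main}) and (\ref{closed}) are our principal result.

The convolution converges in the strip $s<\re\Lambda<L+1$, which is nonempty by
Eq.~(\ref{cond}). The contour form shows that $\alpha_\pm$ is entire in
$\Lambda$, so Eq.~(\ref{closed}) holds for all $\Lambda$ by continuation. To
carry this out, one expands the two Bessel functions about zero and integrates
term by term with Euler's beta integral.

For the solution $\chi$ that equals $\bQ^\Lambda_\sigma$ in the upper
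half-plane, using Eq.~(\ref{lapJ}) twice gives
\begin{equation}
\alpha_Q(k)=\frac{2\sqrt{\pi k}\;e^{-i\pi(\sigma+1)/2}}
{\Gamma(\Lambda+\sigma+1)\,\Gamma(L+1-\Lambda)}\;I[\cJ_\sigma](k).
\label{alphaQ}
\end{equation}
The Wronskian of this solution with $\sP^{-\Lambda}_\sigma(z)$ is proportional
to $1/\Gamma(\Lambda+\sigma+1)$, which is nonzero for $\re\Lambda\geq0$. Thus
$\alpha_+$ and $\alpha_Q$ together cover every open mode.

Consider now the vacuum supercurvature modes. At $\Lambda=\sigma-n$ the zero of
$1/\Gamma(\Lambda-\sigma)$ in Eq.~(\ref{closed}) meets a pole from the endpoint
$q=0$, and only that endpoint contributes. The result is found most quickly
from
\[
\sP^{-\Lambda}_{\Lambda+n}(w)=
\frac{(1-w^2)^{\Lambda/2}}{2^\Lambda\Gamma(1+\Lambda)}\,G_n(w),\qquad
G_n(w)\equiv\frac{C_n^{\Lambda+1/2}(w)}{C_n^{\Lambda+1/2}(1)},
\]
where $C_n^{\Lambda+1/2}$ is a Gegenbauer polynomial. Under the contour
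integral, $w$ acts as $i\partial_k$. Equations (\ref{chin}), (\ref{main}) and
(\ref{lapJ}) then give
\begin{equation}
\alpha_n(k)=\frac{2^{1-\Lambda}e^{-i\pi\Lambda/2}}{\Gamma(1+\Lambda)}
\left[\frac{\Lambda\,\Gamma(n+2\Lambda+1)\,\Gamma(L+1+\Lambda)}
{n!\;\Gamma(L+1-\Lambda)}\right]^{1/2}
\sqrt k\;G_n(i\partial_k)\,\frac{\cJ_L(k)}{k^{\Lambda+1}} .
\label{alphan}
\end{equation}
Appendix A verifies that $\int_0^\infty dk\,|\alpha_n|^2=1$. Gegenbauer
polynomials also describe these modes in the half-space picture \cite{ks}. For
$n=0$ the expansion is an integral of three Bessel functions of the classical
Macdonald type \cite{watson,gn}.

For $d=3$ and $0\leq M^2<2$ only $n=0$ occurs, and Eq.~(\ref{alphan}) becomes
\begin{equation}
\alpha_0(k)=2e^{-i\pi\sigma/2}
\left[\frac{\Gamma(\sigma+\frac12)\,\Gamma(\ell+1+\sigma)}
{\sqrt\pi\,\Gamma(\sigma)\,\Gamma(\ell+1-\sigma)}\right]^{1/2}
k^{1/2-\sigma}j_\ell(k).
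\label{four}
\end{equation}
At $\sigma=1$ this reproduces Eq.~(\ref{ck}), phase included. It also shows
what happens at the two ends of the mass range. As $M^2\to2$ we have
$\sigma\to0$, and the weight in any bounded range of $k$ is $O(\sigma)$. The
mode leaves the spectrum by moving to infinite wavenumber. As $M\to0$, put
$\sigma=1-\Delta$ with $\Delta\simeq M^2/3$. For $\ell=0$,
\begin{equation}
|\alpha_0|^2=2\Delta\,[1+O(\Delta)]\;k^{2\Delta-1}j_0^2(k).
\end{equation}
The weight above any fixed wavenumber is $O(\Delta)$, so $|\alpha_0|^2dk$ tends
to a unit point mass at $k=0$. This is the flat-slicing form of the zero mode
identified in Ref.~\cite{ck}.

For the subcurvature modes (\ref{chip}), the gamma functions in
Eq.~(\ref{closed}) cancel and leave
\begin{equation}
\alpha_p^\pm(k)=\sqrt{\frac{2k}{\pi}}\;\frac{e^{\mp\pi p/2}}{\Gamma(-ip)}\;
I[\cH^\pm](k)\Big|_{\Lambda=-ip}.
\label{alphap}
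\end{equation}
The conformal mass, $\sigma=0$, provides a check. There $\cH^\pm=e^{\pm iq}$,
and term-by-term integration gives
\[
\alpha_p^+=\sqrt{\frac{2}{\pi k}}\;
\frac{2^Le^{-\pi p/2}\,\Gamma(L+1+ip)}{\Gamma(2L+2)}\;
k^{L+1}e^{ik}\,{}_1F_1(L+1+ip;2L+2;-2ik).
\]
Up to a phase this is $\sqrt{2/\pi k}$ times the regular Coulomb wave function
with Sommerfeld parameter $p$. The Coulomb function approaches
$\sin(k-p\ln2k+{\rm const})$, which is the amplitude needed for normalization
to $\delta(p-p')$.

\section{Supercurvature Modes Inside a Bubble}

Take a bubble with $O(d,1)$ symmetry and with arbitrary wall and exterior.
Assume that its region $R$ is de Sitter space, whose radius we use as the unit
of length, and that the mass is constant there. Across the wall $\chi$ obeys a
Schr\"odinger equation with a modified potential. A bound state of energy
$-\Lambda^2$, with $\Lambda>0$, falls as $e^{-\Lambda u}$ toward the light cone
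of $R$. Its continuation into $R$ is therefore a multiple of
\begin{equation}
\psi_\Lambda=\sP^{-\Lambda}_\sigma(z)\,\bQ^\Lambda_L(g);
\label{bubble}
\end{equation}
see Ref.~\cite{yst}, Sec.~II\,B. The bubble determines only $\Lambda$ and the
overall constant. Hence $\alpha_+$ in Eq.~(\ref{closed}) is the flat expansion
of this mode throughout $R$. If the interior becomes de Sitter only after some
earlier evolution, the mode during the de Sitter era is still of the form
(\ref{open}), and its expansion is a combination of $\alpha_+$ and $\alpha_Q$.

The behavior at large wavenumber follows from the singularity of $F$ at $w=-1$.
Appendix B gives
\begin{equation}
\alpha_+(k)=k^{\Lambda-1/2}e^{i(k-\gamma)}
\left[\frac{2^\Lambda\sqrt\pi\;\Gamma(\Lambda)}
{\Gamma(\Lambda-\sigma)\,\Gamma(\Lambda+\sigma+1)\,\Gamma(L+1+\Lambda)}
+o(1)\right].
\label{tail}
\end{equation}
The constant vanishes exactly at the vacuum eigenvalues $\Lambda=\sigma-n$. For
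every other $\Lambda>0$, however small the shift, $\int_0^Kdk\,|\alpha_+|^2$
grows as $K^{2\Lambda}$. This is consistent with the finite Klein-Gordon norm
of the mode, which is computed across the wall. Outside $R$ the flat expansion
gives the continuation with no wall, and that continuation is singular at
$z=-1$.

Since $R$ contains no Cauchy surface, one might try to remove the growth by
extending the mode differently outside $R$, at the price of negative
frequencies. We now show that this is impossible. Let $\Lambda>0$, with
$\sigma-\Lambda$ not a nonnegative integer. Suppose that
\begin{equation}
\psi_\Lambda=\int_0^\infty dk\,\left(\alpha\,\psi_k+\beta\,\overline{\psi_k}\right)
\qquad\text{for }\tau+r<1-\epsilon,
\label{hyp}
\end{equation}
as a distribution in $r$, with square-integrable $\alpha$ and $\beta$. Then
for all sufficiently small $\epsilon$,
\begin{equation}
\int_0^\infty dk\,\left(|\alpha|^2+|\beta|^2\right)\geq c\,\epsilon^{-2\Lambda},
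\label{lower}
\end{equation}
where $c>0$ depends only on $\sigma$, $\Lambda$ and $L$.

To prove this, we integrate Eq.~(\ref{hyp}) against a real smooth function
$f(r)$ with compact support in $(0,1-\epsilon)$ and let $\tau\to0$. Define
$m(\tau)=\tau^{-s}$ if $\nu\neq0$, and $m(\tau)=\tau^{1/2}|\ln\tau|$ if
$\nu=0$. For $\tau\leq\frac12$, the ratio $|\cH^\pm(k\tau)|/m(\tau)$ is bounded
by a constant times $k^{-s}(1+k)^{|s|}(1+|\ln k|)$. Its upper limit as
$\tau\to0$ is at most a constant times $k^{-s}$. The transform $\tilde f$ is
$O(k^{L+1})$ at small $k$ and decreases rapidly at large $k$. Fatou's lemma and
the Cauchy-Schwarz inequality therefore give
\begin{equation}
\limsup_{\tau\to0}\frac{1}{m(\tau)}\left|\int dr\,\psi_\Lambda f\right|
\leq C_1\left(\|\alpha\|+\|\beta\|\right)\big\|k^{-\re\nu}\tilde f\big\|,
\label{cs}
\end{equation}
where $\|\cdot\|$ is the norm in $L^2(0,\infty)$ and $C_1$ is independent of
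$f$.

The left side can be evaluated directly. In $R$ we have
$\sP^{-\Lambda}_\sigma=e^{i\pi\Lambda/2}P^{-\Lambda}_\sigma$, and
$2z\simeq(1-r^2)/\tau\to\infty$. For $\nu>0$,
\begin{equation}
P^{-\Lambda}_\sigma(z)\simeq
\frac{\Gamma(\nu)}{\sqrt\pi\,\Gamma(\sigma+1+\Lambda)}\,(2z)^\sigma .
\label{Plarge}
\end{equation}
For imaginary $\nu$ one adds the complex conjugate, and for $\nu=0$ the leading
term is a nonzero multiple of $z^{-1/2}\ln z$. In each case the left side of
Eq.~(\ref{cs}) equals $C_2|\int dr\,Af|$, where $C_2>0$ is independent of $f$
and
\begin{equation}
A(r)=(1-r^2)^\sigma\,\bQ^\Lambda_L\!\left(\frac{1+r^2}{2r}\right)
\label{A}
\end{equation}
is the late-time profile. As $g\to1$,
\begin{equation}
\bQ^\Lambda_L(g)\simeq\frac{\Gamma(\Lambda)}{2\,\Gamma(L+1+\Lambda)}
\left(\frac{2}{g-1}\right)^{\Lambda/2}.
\label{Qone}
\end{equation}
Here $g-1=(1-r)^2/2r$, so $A\simeq A_0(1-r)^{\sigma-\Lambda}$ near $r=1$, with
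$A_0\neq0$.

Now fix a positive integer $N$ with $2N\geq\re\nu$. Because
$x^{\sigma-\Lambda}$ is not a polynomial, there is a real smooth function $h$,
with compact support in $(1,2)$, such that
$\int dx\,x^{\sigma-\Lambda}h^{(2N)}(x)\neq0$. Choose
\begin{equation}
h_\epsilon(r)=\epsilon^{2N}h\!\left(\frac{1-r}{\epsilon}\right),\qquad
f=\left[-\partial_r^2+\frac{L(L+1)}{r^2}\right]^Nh_\epsilon .
\end{equation}
Then $f=(-1)^Nh^{(2N)}\big((1-r)/\epsilon\big)+O(\epsilon^2)$ on an interval of
length $\epsilon$. Hence $|\int dr\,Af|$ is asymptotic to a positive constant
times $\epsilon^{\re\nu+1/2-\Lambda}$. On the other hand
$\tilde f=k^{2N}\tilde h_\epsilon$, so the H\"older inequality and Parseval's
theorem give
\[
\big\|k^{-\re\nu}\tilde f\big\|
\leq\|\tilde h_\epsilon\|^{\re\nu/2N}\,\|\tilde f\|^{1-\re\nu/2N}
=O\big(\epsilon^{\re\nu+1/2}\big).
\]
Inserting these two estimates in Eq.~(\ref{cs}) proves Eq.~(\ref{lower}).

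Letting $\epsilon\to0$ rules out a square-integrable expansion on all of $R$.
For $\Lambda=\sigma-n$, Eq.~(\ref{alphan}) supplies one. We conclude that
\emph{the mode (\ref{bubble}) has a square-integrable flat expansion in $R$ if
and only if $\sigma-\Lambda$ is a nonnegative integer.} For example, a field
that is massless inside a four-dimensional bubble but massive outside has
$\sigma=1$ and, when the bound state exists, $\Lambda<1$ \cite{yst}. Its
supercurvature mode admits no normalizable analogue of Eq.~(\ref{ck}).

The bound also constrains overlaps taken at a finite time $\tau_0$. Any Cauchy
data that agree with $\psi_\Lambda$ for $r<1-\tau_0$ evolve, by causality, into
a solution obeying Eq.~(\ref{hyp}) with $\epsilon=2\tau_0$. For a shifted
eigenvalue, their coefficients thus satisfy
$\|\alpha\|^2+\|\beta\|^2\geq c\,(2\tau_0)^{-2\Lambda}$ at late times.

The field left inside the bubble at late times nevertheless has a well-defined
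flat spectrum. For $\nu>0$, every mode (\ref{open}) has a limit
$\lim_{\tau\to0}\tau^\sigma\psi$ proportional to $A(r)$ on the ball $r<1$.
Appendix C shows that, for $0\leq\re\Lambda<1+\min(\sigma,L)$,
\begin{equation}
\int_0^1dr\,A(r)\,\cJ_L(kr)=
\frac{\Gamma(\sigma+1-\Lambda)}{\Gamma(L+1-\Lambda)}
\left(\frac2k\right)^{\sigma}I[\cJ_\sigma](k).
\label{window}
\end{equation}
This is the exact window function from an open eigenvalue, supercurvature or
subcurvature, to the flat wavenumber. By Parseval's theorem it is square
integrable when $\re\Lambda<\nu$. For $d=3$ and $M=0$ its right side is
\begin{equation}
\frac{2\,\Gamma(2-\Lambda)}{k\,\Gamma(\ell+1-\Lambda)}
\int_0^kdq\left(\frac{q}{k-q}\right)^{\Lambda}j_1(q)\,j_\ell(k-q).
\end{equation}

\section{Conclusion}

The flat-slicing coefficients of an open mode are the Fourier transform of a
product of two Legendre functions, or equivalently a finite convolution of two
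Bessel functions. This holds for any eigenvalue and dimension, and for any mass
with $M^2>-\ell(\ell+d)$. Equations (\ref{alphan}) and (\ref{alphap}) give the
full change of basis in the Bunch-Davies vacuum. The Cohn-Kaiser formula is
the case $d=3$, $M=0$, $\Lambda=1$.

A bubble that shifts the eigenvalue changes the answer qualitatively. A vacuum
supercurvature mode is a normalizable packet of flat modes. A shifted mode has
a tail $k^{\Lambda-1/2}$, and by Eq.~(\ref{lower}) no extension beyond the open
universe makes its expansion normalizable. Its late-time profile within the
bubble is described by Eq.~(\ref{window}).

For bubbles our expansion applies in the interior, and we have not computed
the overlaps across the wall. We have also not shown that the bound
(\ref{lower}) is attained, although its exponent matches the growth of
$\int_0^{1/\epsilon}dk\,|\alpha_+|^2$. The $M=\ell=0$ mode appears here only as
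a limit, and its quantization \cite{kg} is a separate problem.

\section{Appendices}

\subsection{Normalization}

For $-1<x<1$, the boundary values $Q_\pm(x)=\bQ^\Lambda_L(x\pm i0)$ are
\[
Q_\pm=\frac{\pi}{2\sin\pi\Lambda}\left[
\frac{e^{\mp i\pi\Lambda/2}\,\sP^\Lambda_L}{\Gamma(L+1+\Lambda)}
-\frac{e^{\pm i\pi\Lambda/2}\,\sP^{-\Lambda}_L}{\Gamma(L+1-\Lambda)}\right].
\]
The Wronskian of $\sP^{-\Lambda}_L$ and $\sP^\Lambda_L$ is
$2\sin(\pi\Lambda)/[\pi(1-x^2)]$. Therefore
\begin{equation}
Q_-Q_+'-Q_-'Q_+=
\frac{i\pi}{\Gamma(L+1+\Lambda)\Gamma(L+1-\Lambda)\,(1-x^2)},
\label{wr}
\end{equation}
and this extends to integer $\Lambda$ by continuity. For real $\Lambda^2$ one
has $Q_-=\overline{Q_+}$. In region $C$ the mode is $\chi\,Q_-(g)$, and its
norm is
$i\int du\,(\overline\psi\,\partial_{r_c}\psi-\psi\,\partial_{r_c}\overline\psi)$
with $\partial_{r_c}=(1-g^2)\partial_g$. This gives Eq.~(\ref{norm}), which for
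$d=3$ agrees with Eq.~(2.42) of Ref.~\cite{yst}.

Equation (\ref{chin}) now follows from (Ref.~\cite{gr}, 7.122)
\[
\int_{-1}^1\frac{dx}{1-x^2}\left[\sP^{-\Lambda}_{\Lambda+n}(x)\right]^2
=\frac{n!}{\Lambda\,\Gamma(n+2\Lambda+1)} .
\]
For Eq.~(\ref{chip}), note that the coefficient of $e^{-\Lambda u}$ in
$\sP^{-\Lambda}_\sigma(\tanh u)$ as $u\to-\infty$ is
\begin{equation}
B=\frac{\Gamma(\Lambda)}{\Gamma(\Lambda-\sigma)\Gamma(\Lambda+\sigma+1)} .
\label{B}
\end{equation}
Scattering states with incident amplitude $(2\pi)^{-1/2}$ are normalized to
$\delta(p-p')$ in $u$. Equation (\ref{norm}) then fixes the remaining factor,
up to a phase.

Finally we compute the norm of $\alpha_n$ independently. Equation (\ref{main})
inverts to
$F(w)=e^{-i\gamma}\int_0^\infty dk\,\alpha_n\,e^{ikw}/\sqrt{4\pi k}$. Applying
Parseval's theorem to $F'$ on horizontal lines, and then Green's theorem,
\[
\int_0^\infty dk\,|\alpha_n|^2=4\int_{\im w>0}d^2w\,|F'|^2
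=2\im\int_{-\infty}^\infty dx\,\overline{F}F'\Big|_{w=x+i0}.
\]
Small arcs around $\pm1$ contribute nothing, since there $F$ is bounded and
$F'=O(|w\mp1|^{-\kappa})$ for some $\kappa<1$. The large arc contributes
nothing, since $F=O(|w|^{\sigma-L-1})$. On each of the half-lines $|x|>1$ the
phase of $F$ is constant, so the integrand is real. On $(-1,1)$ the phase of
$\chi_n$ is constant, and Eq.~(\ref{wr}) turns the remaining integral into the
right side of Eq.~(\ref{norm}), which equals one.

\subsection{The overlap at small and large wavenumber}

Outside the two cuts, Eqs.~(\ref{Q}) and (\ref{chibound}) give
$F=O(|w|^{s-\re L-1}\ln|w|)$ at large $|w|$, locally uniformly in $L$. For
small $k$, dilate $\cC$ by the factor $1/k$. This gives
$\alpha=O(k^{1/2+\re L-s}|\ln k|)$. The flat mode obeys the same bound, so
$\alpha\psi_k=O(k^{1+2(\re L-s)}\ln^2k)$. For large $k$, choose $\cC$ to lie
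in $\im w\leq\delta$. This gives $\alpha=O(\sqrt k\,e^{\delta k})$ for any
$\delta>0$, again locally uniformly in $L$.

For a sharper estimate at fixed $L$, split $\cC$ into two hairpins, each at
distance $1/k$ from one cut. On these $F$ grows at most polynomially at
infinity. Each Legendre function has exponents $\pm\Lambda/2$ at $w=\pm1$, so
$\alpha=O(k^{|\re\Lambda|-1/2}\ln^2k)$. In particular $\alpha$ has polynomial
growth.

Now let $\chi=\sP^{-\Lambda}_\sigma(z)$ with $\Lambda>0$. Then $F$ is bounded
near $w=1$, and that hairpin contributes $O(k^{-1/2})$ to $\alpha_+$. Near
$w=-1$ we have $\sP^{-\Lambda}_\sigma\simeq B\,[2/(1+w)]^{\Lambda/2}$, with $B$
given by Eq.~(\ref{B}). Combining
$\bQ^\Lambda_L(w)=e^{-2i\gamma}\bQ^\Lambda_L(-w)$ with Eq.~(\ref{Qone}),
\[
F(w)=(1+w)^{-\Lambda}\left[e^{-2i\gamma}e^{i\pi\Lambda/2}\,
\frac{2^{\Lambda-1}\,\Gamma(\Lambda)\,B}{\Gamma(L+1+\Lambda)}+o(1)\right].
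\]
Substitute $w=-1+v/k$ on the hairpin and use dominated convergence. The
leading term is Hankel's integral,
$\int dw\,e^{-ikw}(1+w)^{-\Lambda}
=2\pi e^{-i\pi\Lambda/2}e^{ik}k^{\Lambda-1}/\Gamma(\Lambda)$, and
Eq.~(\ref{tail}) follows.

\subsection{Transform of the late-time profile}

Let $\nu>0$, take $L$ real and large, and let $\chi=\bQ^\Lambda_\sigma$ in the
upper half-plane. By the formula for $Q_\pm$ in Appendix A, its continuation to
the lower half-plane is
\[
\chi=e^{-i\pi\Lambda}\,\bQ^\Lambda_\sigma
-\frac{i\pi}{\Gamma(\sigma+1-\Lambda)}\,P^{-\Lambda}_\sigma .
\]
Put $\tau=iy$, so that $z=-i(1-r^2-y^2)/2y$, and let $y\to0$. For $r>1$ we have
$z\to+i\infty$ and $\tau^\sigma\psi=O(y^{2\nu})\to0$. For $r<1$ we have
$z\to-i\infty$, and Eq.~(\ref{Plarge}) gives
\begin{equation}
\tau^\sigma\psi\to
\frac{-i\sqrt\pi\,\Gamma(\nu)}{\Gamma(\sigma+1+\Lambda)\Gamma(\sigma+1-\Lambda)}
\,A(r).
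\label{lim1}
\end{equation}

To take this limit under the Hankel integral, define
$\delta_\pm^2=(1\pm r)^2+y^2$. Then $2y\sqrt{1+|z|^2}=\delta_+\delta_-$ and
$g\pm1=\delta_\pm^2/2r$, so
$y^\sigma|\chi|\leq{\rm const}\cdot(\delta_+\delta_-)^\sigma$. Near $r=1$ it
follows that
$|\tau^\sigma\psi|\leq{\rm const}\cdot
\delta_-^{\sigma-\re\Lambda}(1+|\ln\delta_-|)$. Since $\delta_-\geq|1-r|$ and
$\re\Lambda<\sigma+1$, this has an integrable majorant independent of $y$. At
small and large $r$ the majorants are constant multiples of $r^{L+1}$ and
$r^{2\sigma-L-1}$.

On the other hand, Eqs.~(\ref{cpm}), (\ref{cplus}) and (\ref{main}) give
$\tilde\psi=\sqrt{\pi/4k}\;\alpha_Q\,\cH^+(k\tau)$. As $y\to0$,
$\tau^\sigma\cH^+(k\tau)\to\pi^{-1/2}\Gamma(\nu)e^{i\pi\sigma/2}(2/k)^\sigma$.
With Eq.~(\ref{alphaQ}),
\begin{equation}
\tau^\sigma\tilde\psi\to
\frac{-i\sqrt\pi\,\Gamma(\nu)}{\Gamma(\sigma+1+\Lambda)\Gamma(L+1-\Lambda)}
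\left(\frac2k\right)^\sigma I[\cJ_\sigma](k).
\label{lim2}
\end{equation}
Equating this to the Hankel transform of the limit (\ref{lim1}) proves
Eq.~(\ref{window}) for large $L$. Both sides of Eq.~(\ref{window}) are
holomorphic in $L$ for $\re L>\re\Lambda-1$, so it holds in the stated range.

\begin{thebibliography}{99}
\bibitem{cdl} S. Coleman and F. De Luccia, Phys. Rev. D {\bf 21}, 3305 (1980).
\bibitem{bgt} M. Bucher, A. S. Goldhaber, and N. Turok, Phys. Rev. D {\bf 52},
3314 (1995).
\bibitem{lw} D. H. Lyth and A. Woszczyna, Phys. Rev. D {\bf 52}, 3338 (1995).
\bibitem{sty} M. Sasaki, T. Tanaka, and K. Yamamoto, Phys. Rev. D {\bf 51},
2979 (1995), gr-qc/9412025.
\bibitem{yst} K. Yamamoto, M. Sasaki, and T. Tanaka, Phys. Rev. D {\bf 54},
5031 (1996), astro-ph/9605103.
\bibitem{st} M. Sasaki and T. Tanaka, Phys. Rev. D {\bf 54}, R4705 (1996).
\bibitem{ck} J. D. Cohn and D. I. Kaiser, ``Where do all the supercurvature
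modes go?,'' gr-qc/9803073.
\bibitem{sv} B. Speh and T. N. Venkataramana, Forum Math. {\bf 23}, 1159
(2011).
\bibitem{ks} T. Kobayashi and B. Speh, ``Symmetry breaking for representations
of rank one orthogonal groups,'' arXiv:1310.3213.
\bibitem{mo} J. M\"ollers and Y. Oshima, ``Restriction of some unitary
representations of $O(1,N)$ to symmetric subgroups,'' arXiv:1209.2312.
\bibitem{dkmps} F. V. Dimitrakopoulos, L. Kabir, B. Mosk, M. Parikh, and
J. P. van der Schaar, ``Vacua and correlators in hyperbolic de Sitter space,''
arXiv:1502.00113.
\bibitem{hy} A. Higuchi and K. Yamamoto, ``Vacuum state in de Sitter spacetime
with static charts,'' arXiv:1808.02147.
\bibitem{dmp} C. Dappiaggi, V. Moretti, and N. Pinamonti, Commun. Math. Phys.
{\bf 285}, 1129 (2009).
\bibitem{hn} I. Halpern and Y. Neiman, ``Quantum fields and entanglement on a
curved lightfront,'' arXiv:1502.04106.
\bibitem{dlmf} F. W. J. Olver {\it et al.} (eds.), {\it NIST Handbook of
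Mathematical Functions} (Cambridge University Press, New York, 2010).
\bibitem{watson} G. N. Watson, {\it A Treatise on the Theory of Bessel
Functions}, 2nd ed. (Cambridge University Press, Cambridge, 1944),
Secs.~13.21 and 13.46.
\bibitem{gn} A. Gervois and H. Navelet, J. Math. Phys. {\bf 25}, 3350 (1984).
\bibitem{kg} K. Kirsten and J. Garriga, Phys. Rev. D {\bf 48}, 567 (1993).
\bibitem{gr} I. S. Gradshteyn and I. M. Ryzhik, {\it Table of Integrals,
Series, and Products} (Academic Press, San Diego, 1980).
\end{thebibliography}
\end{document}
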